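\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cJ}{\mathcal J}

\title{A short proof of the remote controllability of a rigid body\\ in a two-dimensional viscous incompressible fluid}
\author{Claude}
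\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A rigid body moves in a viscous incompressible fluid which fills the rest of the plane, with Navier slip-with-friction conditions at the interface. Kolumb\'an proved that a force applied to the fluid away from the body can steer the position and velocity of the body exactly, in small time. We give a short, self-contained proof, valid for all initial data of finite energy. One energy estimate compares the Galerkin approximations of the viscous system with a six-parameter family of inviscid flows, and Brouwer's theorem selects the parameter. The proof needs no boundary layer, no linearized control problem and no uniqueness theorem for weak solutions.

\medskip\noindent
\emph{Keywords:} Fluid-solid interaction; exact controllability; Navier-Stokes equations; Navier boundary conditions; vanishing viscosity; Galerkin method.
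\end{abstract}

\tableofcontents

\section{Introduction}

We begin by recalling the model and the notion of solution used in \cite{K}. We then state the theorem and explain what makes its proof shorter.

\subsection{The mathematical model}

Let $\cS_0\subset\R^2$ be the closure of a smooth, bounded, simply connected domain, and let $\cF_0=\R^2\setminus\cS_0$. For a position $q=(h,\vartheta)\in\R^2\times\R$ we write $\cS(q)=h+R(\vartheta)\cS_0$, where $R(\vartheta)$ is the rotation of angle $\vartheta$. At time $t$ the solid occupies $\cS(t)=\cS(q(t))$ and has velocity $u_S=h'+\vartheta'(x-h)^\perp$, where $x^\perp=(-x_2,x_1)$. The fluid occupies $\cF(t)=\R^2\setminus\cS(t)$ and is at rest at infinity. The equations are
\begin{equation}\label{model}
\begin{gathered}
\partial_tu+u\cdot\nabla u+\nabla\pi-\Delta u=\xi,\qquad \div u=0\qquad\text{in }\cF(t),\\
u\cdot n=u_S\cdot n,\qquad (D(u)n)\cdot\tau=-\mu(u-u_S)\cdot\tau\qquad\text{on }\partial\cS(t),\\
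mh''=-\int_{\partial\cS(t)}\Sigma n\,d\sigma,\qquad
\cJ\vartheta''=-\int_{\partial\cS(t)}(x-h)^\perp\cdot\Sigma n\,d\sigma,\\
u|_{t=0}=u_0,\qquad q(0)=0,\qquad q'(0)=(h_0',\vartheta_0').
\end{gathered}
\end{equation}
Here $D(u)$ is the symmetric part of $\nabla u$ and $\Sigma=-\pi\,\mathrm{Id}+2D(u)$. The unit normal $n$ points out of the fluid, and $\tau$ is a unit tangent. The constants $m>0$, $\cJ>0$ and $\mu\ge0$ are the mass, the moment of inertia and the friction coefficient. The control $\xi$ acts in a given compact set $\Omega_c$ with non-empty interior, and it may not touch the solid:
\begin{equation}\label{czone}
\supp\xi(t,\cdot)\cap\cS(t)=\emptyset\qquad\text{for all }t\in[0,T].
\end{equation}

\subsection{Definition of weak solutions}

Let $\cH(t)$ be the space of divergence-free fields $\phi\in L^2(\R^2;\R^2)$ which coincide in $\cS(t)$ with a rigid field $\phi_S=l_\phi+r_\phi(x-h(t))^\perp$. We call $p_\phi=(l_\phi,r_\phi)\in\R^3$ the rigid part of $\phi$, and we set
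\[
(u,\phi)_{\cH(t)}=\int_{\cF(t)}u\cdot\phi\,dx+m\,l_u\cdot l_\phi+\cJ r_ur_\phi,
\qquad
\cV(t)=\{\phi\in\cH(t):\ \nabla\phi\in L^2(\cF(t))\}.
\]
Traces on $\partial\cS(t)$ are taken from the fluid side. The datum $u_0$ is extended to $\cS_0$ by $h_0'+\vartheta_0'x^\perp$.

A \emph{test function} is a family $\phi(t)\in\cH(t)$ such that $p_\phi$ is $C^1$ in time and $\phi$ agrees in the fluid with a compactly supported field of class $C^1([0,T];C^\infty(\R^2))$. This includes the test functions of \cite{K}. In the expression $(u,\partial_t\phi)_{\cH(t)}$, the rigid part of $\partial_t\phi$ is $p_\phi'$.

\begin{definition}\label{weak}
Let $\xi\in L^2((0,T)\times\Omega_c)$. A field $u\in C([0,T];\cH(t))\cap L^2(0,T;\cV(t))$ is a weak solution of \eqref{model} if $q(0)=0$, $q'=p_u$, condition \eqref{czone} holds, and for every test function $\phi$ and every $t\in[0,T]$,
\begin{multline}\label{weakf}
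(u(t),\phi(t))_{\cH(t)}-(u_0,\phi(0))_{\cH(0)}
=\int_0^t\Big[(u,\partial_t\phi)_{\cH(s)}+\int_{\cF(s)}\big((u\cdot\nabla\phi)\cdot u+\xi\cdot\phi\big)\,dx\\
-2\int_{\cF(s)}D(u):D(\phi)\,dx-2\mu\int_{\partial\cS(s)}(u-u_S)\cdot(\phi-\phi_S)\,d\sigma\Big]ds .
\end{multline}
Continuity in time refers to the norm of $L^2(\R^2)$.
\end{definition}

\subsection{Main result}

The admissible final positions form the set
\[
\mathcal Q=\big\{q\in\R^3:\ \operatorname{int}(\Omega_c)\setminus(\cS_0\cup\cS(q))\ne\emptyset\big\}.
\]

\begin{theorem}\label{main}
Suppose that $\cS_0$ is not a disk. Let $u_0\in\cH(0)$, $q_f\in\mathcal Q$ and $q_f'\in\R^3$. There is $\tilde T>0$ with the following property. For every $T\in(0,\tilde T]$ there are a control $\xi\in L^2((0,T)\times\Omega_c)$, vanishing near $t=0$ and $t=T$, and a weak solution in the sense of Definition \ref{weak} such that
\[
(q,q')(T)=(q_f,q_f').
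\]
\end{theorem}

This contains \cite[Theorem 1.1]{K}. There it is also assumed that $u_0\in H^4(\cF_0)$, that $\curl u_0\in L^1(\cF_0)$, and that $u_0$ satisfies the friction condition.

Two observations shorten the proof. To explain the first, rescale time by $\eps=T$, so that the viscosity becomes $\eps$ and the target becomes $(q_f,\eps q_f')$. In \cite{K} the final velocity is divided by $\eps$ before a topological argument is applied. The solution must then be known up to an error $o(\eps)$, which calls for a boundary layer, its correctors, and a second control problem for the linearized Euler system. This division can be avoided. We use inviscid flows whose final states $(q,q')$ cover a \emph{fixed} ball around $(q_f,0)$. By Brouwer's theorem, any continuous perturbation of size $o(1)$ still reaches all points near the center, and $(q_f,\eps q_f')$ is such a point. A plain energy estimate gives this accuracy.

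The second observation is that Brouwer's theorem can be applied to the Galerkin approximations, which solve ODEs. Each approximation then hits the target exactly, and so does the limit. We therefore never need to know that weak solutions are unique or depend continuously on the control.

\medskip\noindent
{\bf References.}
The theorem is due to Kolumb\'an \cite{K}. From his proof we keep the passage to the frame of the body, the comparison with an inviscid flow, and the use of a topological argument. The rescaling in time goes back to Coron \cite{Coron}, and the boundary layer expansion in \cite{K} follows Coron, Marbach and Sueur \cite{CMS}.

Our inviscid construction is a streamlined form of ideas of Glass, Kolumb\'an and Sueur. The ODE for the solid, and the use of its quadratic term through potentials concentrated near a few boundary points, come from \cite{GKS}. Following a prescribed path with the help of a large zero of that quadratic term comes from \cite{GKS2}. It replaces the geodesics and impulses of \cite{GKS,K}. In place of complex analysis we use the classical duality proof of the Runge property, see Lax \cite{Lax}. A density argument is also used in \cite{K2} for a body in a Stokes flow.

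The energy method for the inviscid limit under Navier conditions is that of Iftimie and Planas \cite{IP}, extended to a moving body by Planas and Sueur \cite{PS}. The weighted space and the forms of Section \ref{spaces} are taken from \cite{PS}; see Bravin \cite{Bravin} for the planar case. Deducing exact controllability of finitely many quantities from uniform approximate controllability is a well-known device, see \cite{AS,Shi,GKS}. No result of these papers is used below. We rely only on textbook analysis, and the facts needed about exterior domains are listed in Section \ref{spaces}.

\medskip\noindent
{\bf Generalizations and open problems.}
Since $u_0$ only needs to have finite energy, the control may be switched on after a period of free motion. This gives controllability in arbitrary time under a geometric condition (Corollary \ref{long}). Our argument does not cover the no-slip condition, because the inviscid flow, which slips, is used as a test function.

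\paragraph{Plan of the paper.}
Section \ref{prel} reduces Theorem \ref{main} to three statements. The first, on inviscid flows, is proved in Section \ref{inviscid}. The other two, an energy estimate and a passage to the limit, are proved in Section \ref{remain}. Section \ref{concl} deals with arbitrary times. Appendix \ref{design} proves two lemmas on the shape of the controls.

\section{Preliminary reductions}\label{prel}

\subsection{Spaces and forms on the fixed domain}\label{spaces}

Write $\cH=\cH(0)$ and $\cV=\cV(0)$. Let $\cL\simeq L^2(\cF_0;\R^2)\times\R^3$ be the space of all $L^2$ fields which are rigid in $\cS_0$. We give it the scalar product $(\cdot,\cdot)$ defined by the same formula as on $\cH$, with norm $\|\cdot\|$. We set
\[
\|\phi\|_{\cV}^2=\|\phi\|^2+\int_{\cF_0}|\nabla\phi|^2,\qquad
\|\phi\|_{\cW}^2=\|\phi\|^2+\int_{\cF_0}(1+|x|^2)|\nabla\phi|^2 ,
\]
and we denote by $\cW$ the separable Hilbert space $\{\phi\in\cV:\|\phi\|_\cW<\infty\}$. On $\partial\cS_0$ let
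\[
K=(n,\,x^\perp\cdot n)\in\R^3,\qquad\text{so that}\qquad \phi_S\cdot n=p_\phi\cdot K\quad\text{and}\quad\int_{\partial\cS_0}K\,d\sigma=0 .
\]
Fix a radial function $\chi\in C_c^\infty(\R^2;[0,1])$ equal to $1$ on the unit disk. We put $\chi_M=\chi(\cdot/M)$, where $M\ge1$ is always so large that $\cS_0\subset B(0,M)$.

We use the following classical facts; for the Helmholtz decomposition see \cite[Chapter III]{Galdi}.

\begin{itemize}
\item[(F1)] \emph{Helmholtz decomposition and regularity for the Neumann problem.} Given $g\in L^2(\cF_0;\R^2)$ and $p\in\R^3$, there is a unique gradient $\nabla\pi\in L^2(\cF_0)$ such that $g+\nabla\pi$, with rigid part $p$, belongs to $\cH$. For every $k\ge0$ one has $\|\nabla\pi\|_{H^k(\cF_0)}\le C_k(\|g\|_{H^k(\cF_0)}+|p|)$. By linearity we write, up to a constant,
\[
\pi=\alpha[g]+p\cdot\Phi .
\]
The components of $\Phi=(\Phi_1,\Phi_2,\Phi_3)$ are the Kirchhoff potentials.
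\item[(F2)] \emph{Green's formula.} If $\phi\in\cH$ and $\nabla\pi\in L^2(\cF_0)$, then $\int_{\cF_0}\nabla\pi\cdot\phi=p_\phi\cdot\int_{\partial\cS_0}\pi K\,d\sigma$.
\item[(F3)] \emph{Decay.} If $\phi\in\cH$ is curl-free near infinity, then $\phi=O(|x|^{-2})$ and $\nabla\phi=O(|x|^{-3})$. Indeed $\phi_1-i\phi_2$ is holomorphic and square integrable there, so its Laurent series starts at $z^{-2}$.
\item[(F4)] \emph{The trace, Korn and Ladyzhenskaya inequalities.} For $v\in H^1(\cF_0;\R^2)$,
\[
\|v\|_{L^2(\partial\cS_0)}\le C\|v\|_{H^1},\qquad
\|v\|_{H^1}\le C(\|v\|_{L^2}+\|D(v)\|_{L^2}),\qquad
\|v\|_{L^4}^2\le C\|v\|_{L^2}\|v\|_{H^1}.
\]
\end{itemize}

Let $\mathbb P:\cL\to\cH$ be the orthogonal projection. The field $\mathbb Pv-v$ is orthogonal to the divergence-free fields of $C_c^\infty(\cF_0)$, so it is a gradient in $\cF_0$. Hence (F1) gives
\begin{equation}\label{proj}
\mathbb Pv=v+\nabla\pi\ \text{ in }\cF_0,\qquad \|\nabla\pi\|_{H^1(\cF_0)}+\|\mathbb Pv\|_\cV\le C\big(\|v\|+\|\nabla v\|_{L^2(\cF_0)}\big).
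\end{equation}
If $v$ is $H^1$ in $\cF_0$ and has bounded support, then $\mathbb Pv\in\cW$ by (F3). Such $v$ are dense in $\cL$, so $\cW$ is dense in $\cH$.

For $u,v\in\cV$ and $\phi\in\cW$ we define
\begin{align*}
a(u,v)&=2\int_{\cF_0}D(u):D(v)\,dx+2\mu\int_{\partial\cS_0}(u-u_S)\cdot(v-v_S)\,d\sigma,\\
b(u,v,\phi)&=\int_{\cF_0}\big((u-u_S)\cdot\nabla\phi+r_u\phi^\perp\big)\cdot v\,dx+m\,r_u\,l_\phi^\perp\cdot l_v .
\end{align*}
The form $a$ is symmetric, non-negative and continuous on $\cV$, and $\|u\|_\cV^2\le C(\|u\|^2+a(u,u))$. H\"older's inequality and (F4) give
\begin{gather}
\Big|b(u,u,\phi)+r_u\int_{\cF_0}(x^\perp\cdot\nabla\phi)\cdot u\Big|\le C\|u\|\|u\|_\cV\|\phi\|_\cV,
\qquad |b(u,u,\phi)|\le C\|u\|\|u\|_\cV\|\phi\|_\cW,\label{b1}\\
|b(u,u,\phi)|\le C\|u\|^2\big(\|\phi\|_\cW+\|\nabla\phi\|_{L^\infty(\cF_0)}\big).\label{b2}
\end{gather}
Moreover,
\begin{equation}\label{skew}
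b(u,v,\phi)=-b(u,\phi,v)\qquad\text{for }u\in\cV\text{ and }v,\phi\in\cW .
\end{equation}
Indeed, $b(u,v,\phi)+b(u,\phi,v)=\int_{\cF_0}(u-u_S)\cdot\nabla(v\cdot\phi)$, and $u-u_S$ is divergence-free and tangent to $\partial\cS_0$. Insert $\chi_M$ in this integral and integrate by parts. Since $x^\perp\cdot\nabla\chi_M=0$, the result is $O(1/M)$.

Finally, a velocity $p=(l,r)\in C([0,1];\R^3)$, measured in the frame of the body, determines a position $q[p]=(h,\vartheta)$ by
\[
\vartheta(t)=\int_0^tr\,ds,\qquad h(t)=\int_0^tR(\vartheta)\,l\,ds .
\]
The map $p\mapsto q[p]$ is Lipschitz from bounded subsets of $C([0,1])$ to $C^1([0,1])$, which we norm by $\|q\|_{C^1}=\max_t|(q,q')(t)|$. We abbreviate $q[u]=q[p_u]$.

\subsection{Passing to a fixed domain and a small viscosity}

In the frame of the body, and after rescaling time by $\eps$, the system with a force $f$ reads
\begin{equation}\label{NS}
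(u(t),\phi)=\eps(u_0,\phi)+\int_0^t\Big[b(u,u,\phi)-\eps\,a(u,\phi)+\int_{\cF_0}f\cdot\phi\Big]ds,\qquad t\in[0,1].
\end{equation}
By a \emph{solution} of \eqref{NS} we mean a field $u\in C([0,1];\cH)\cap L^2(0,1;\cV)$ which satisfies it for all $\phi\in\cW$.

\begin{theorem}\label{fixed}
Under the assumptions of Theorem \ref{main}, for every small enough $\eps>0$ there are a force $f\in C_c^\infty((0,1)\times\cF_0;\R^2)$ and a solution $u$ of \eqref{NS} such that $q=(h,\vartheta)=q[u]$ satisfies
\[
(q,q')(1)=(q_f,\eps q_f'),\qquad h(t)+R(\vartheta(t))\supp f(t,\cdot)\subset\Omega_c\quad\text{for all }t\in[0,1].
\]
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main} from Theorem \ref{fixed}]
Take $\eps=T$. Write $R=R(\vartheta(t))$ and $\hat x=h(t)+Rx$, and define the physical quantities by
\[
\hat q(\eps t)=q(t),\qquad \hat u(\eps t,\hat x)=\eps^{-1}Ru(t,x),\qquad \xi(\eps t,\hat x)=\eps^{-2}Rf(t,x).
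\]
Rigid motions act continuously on $L^2(\R^2)$, so $\hat u$ has the regularity required in Definition \ref{weak}. We have $\hat q'=p_{\hat u}$ and $(\hat q,\hat q')(T)=(q_f,q_f')$. The control $\xi$ is bounded and compactly supported in $(0,T)\times\Omega_c$. It satisfies \eqref{czone} because $\supp f(t,\cdot)\subset\cF_0$.

It remains to check \eqref{weakf}. Given a test function $\hat\phi$, let $\phi(t,x)=R^T\hat\phi(\eps t,\hat x)$. Then $\phi\in C^1([0,1];\cW)$ and
\[
\partial_t\phi=\eps R^T\partial_t\hat\phi+u_S\cdot\nabla\phi-r_u\phi^\perp\ \text{ in }\cF_0,\qquad
l_\phi'=\eps R^Tl_{\hat\phi}'-r_ul_\phi^\perp,\qquad r_\phi'=\eps r_{\hat\phi}' .
\]
By \eqref{b1} and \eqref{NS} we have $u\in H^1(0,1;\cW')$, so that
\[
\frac{d}{dt}(u,\phi)=(u,\partial_t\phi)+b(u,u,\phi)-\eps\,a(u,\phi)+\int_{\cF_0}f\cdot\phi .
\]
In the sum $(u,\partial_t\phi)+b(u,u,\phi)$, the terms containing $u_S\cdot\nabla\phi$, $\phi^\perp$ and $l_\phi^\perp$ cancel. The right-hand side is therefore $\eps^2$ times the bracket in \eqref{weakf}, written for $\hat u$ and $\hat\phi$ at time $\eps t$. Since $(u,\phi)=\eps(\hat u,\hat\phi)_{\cH(\eps t)}$, integration in time gives \eqref{weakf}.
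\end{proof}

\subsection{Proving Theorem \ref{fixed} by a fixed point argument}\label{brouwer}

The first ingredient is a family of inviscid flows. It does not depend on $\eps$, $u_0$ or $q_f'$. Let $B_\kappa$ denote the closed ball of radius $\kappa$ centered at $0$ in $\R^6$.

\begin{theorem}\label{euler}
Suppose that $\cS_0$ is not a disk and that $q_f\in\mathcal Q$. There are $\kappa>0$, a finite-dimensional space $X_0\subset\cW$ of fields with bounded gradient in $\cF_0$, and families
\[
U_w\in C^1([0,1];X_0),\qquad f_w\in C_c^\infty([0,1]\times\cF_0;\R^2),\qquad w\in B_\kappa,
\]
such that $(w,t)\mapsto(U_w(t),f_w(t))\in X_0\times L^2(\cF_0)$ is continuous and, with $q_w=q[U_w]$:
\begin{itemize}
\item[(i)] $U_w(0)=0$, and $(U_w',\phi)=b(U_w,U_w,\phi)+\int_{\cF_0}f_w\cdot\phi$ for all $\phi\in\cW$;
\item[(ii)] $|(q_w,q_w')(1)-(q_f,0)-w|\le\kappa/2$;
\item[(iii)] if $|(h,\vartheta)-q_w(t)|\le\kappa$, then $h+R(\vartheta)\supp f_w(t,\cdot)\subset\Omega_c$.
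\end{itemize}
\end{theorem}

Starting from this $X_0$, choose finite-dimensional spaces $X_0\subset X_1\subset\cdots\subset\cW$ whose union is dense in $\cW$. The \emph{$N$-th Galerkin approximation} with force $f$ is the function with values in $X_N$ which satisfies \eqref{NS} for all $\phi\in X_N$. It solves an ODE with a quadratic nonlinearity.

For $\eps\in(0,1]$ fix $\zeta_\eps\in C_c^\infty((0,1);[0,1])$ with $\int_0^1(1-\zeta_\eps)\,dt\le\eps$. Let $u_{N,w}$ be the $N$-th Galerkin approximation with force $\zeta_\eps f_w$.

\begin{proposition}\label{energy}
The function $u_{N,w}$ exists on $[0,1]$, and $w\mapsto u_{N,w}\in C([0,1];X_N)$ is continuous. Moreover
\[
\max_{[0,1]}\|u_{N,w}-U_w\|^2+\eps\int_0^1\|u_{N,w}\|_\cV^2\,dt\le C\eps ,
\]
where $C$ is independent of $N$, $w$ and $\eps\in(0,1]$, and depends on $u_0$ only through a bound on $\|u_0\|$.
\end{proposition}

\begin{proposition}\label{limit}
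Fix $\eps>0$. Let $u_N$ be the $N$-th Galerkin approximation with force $f_N$. Suppose that $f_N\to f$ in $C([0,1];L^2(\cF_0))$ and that $(u_N)$ is bounded in $L^\infty(0,1;\cH)\cap L^2(0,1;\cV)$. Then \eqref{NS} has a solution $u$ with force $f$ such that, along a subsequence, $p_{u_N}\to p_u$ uniformly on $[0,1]$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{fixed} from these three statements]
Let $q_{N,w}=q[u_{N,w}]$. By Proposition \ref{energy},
\begin{equation}\label{close}
\|q_{N,w}-q_w\|_{C^1}\le C_0\sqrt\eps ,
\end{equation}
with $C_0$ independent of $N$, $w$ and $\eps$. Fix any $\eps\in(0,1]$ such that
\begin{equation}\label{small}
C_0\sqrt\eps+\eps|q_f'|\le\kappa/2 .
\end{equation}
By (ii), \eqref{close} and \eqref{small}, the continuous map
\[
w\longmapsto w+(q_f,\eps q_f')-(q_{N,w},q_{N,w}')(1)
\]
sends $B_\kappa$ into itself. By Brouwer's theorem it has a fixed point $w_N$, which means that
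\begin{equation}\label{hit}
(q_{N,w_N},q_{N,w_N}')(1)=(q_f,\eps q_f').
\end{equation}
Along a subsequence, $w_N\to w\in B_\kappa$. Proposition \ref{limit} then gives a solution $u$ of \eqref{NS} with force $f=\zeta_\eps f_w$, and a further subsequence along which $q_{N,w_N}\to q=q[u]$ in $C^1$. From \eqref{hit} we get $(q,q')(1)=(q_f,\eps q_f')$. From \eqref{close} we get $|q(t)-q_w(t)|\le\kappa$ for all $t$, so (iii) gives the condition on the support.
\end{proof}

\section{The inviscid term $U_w$}\label{inviscid}

This section proves Theorem \ref{euler}, using flows which are potential outside a small ball.

\subsection{An ODE for the solid}

Let $g\in C_c^\infty([0,1]\times\cF_0;\R^2)$ and $p=(l,r)\in C^\infty([0,1];\R^3)$, and put $\alpha(t)=\alpha[g(t)]$. Define a field $U(t)\in\cH$ with rigid part $p(t)$, and a force $f$, by
\begin{equation}\label{ansatz}
U=g+\nabla(\alpha+p\cdot\Phi),\qquad f=\partial_tg+(\curl g)\,(U-U_S)^\perp\qquad\text{in }\cF_0 .
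\end{equation}
By (F1) and (F3), $U(t)$ is smooth in $\overline{\cF_0}$, has bounded gradient and belongs to $\cW$. We introduce the function $k=\partial_\tau\Phi-(\tau,x^\perp\cdot\tau)$ from $\partial\cS_0$ to $\R^3$, and
\[
\cM=\operatorname{diag}(m,m,\cJ)+\Big(\int_{\cF_0}\nabla\Phi_i\cdot\nabla\Phi_j\Big)_{i,j},\qquad
\Gamma(p)=(mrl^\perp,0)+\frac12\int_{\partial\cS_0}\big((p\cdot k)^2-|l+rx^\perp|^2\big)K\,d\sigma .
\]
The matrix $\cM$ is positive definite and $\Gamma$ is quadratic.

\begin{lemma}\label{reform}
Suppose that
\begin{equation}\label{ODE}
\cM p'+\Gamma(p)+\int_{\partial\cS_0}\Big(\partial_t\alpha+(p\cdot k)\,\partial_\tau\alpha+\frac12(\partial_\tau\alpha)^2\Big)K\,d\sigma=0 .
\end{equation}
Then $(U',\phi)=b(U,U,\phi)+\int_{\cF_0}f\cdot\phi$ for all $\phi\in\cW$.
\end{lemma}

\begin{proof}
A direct computation gives
\[
(U-U_S)\cdot\nabla U+rU^\perp=\nabla\big(\tfrac12|U|^2-U_S\cdot U\big)+(\curl U)(U-U_S)^\perp .
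\]
Since $\curl U=\curl g$, it follows that $\partial_tU+(U-U_S)\cdot\nabla U+rU^\perp+\nabla\pi=f$ in $\cF_0$, where
\[
-\pi=\partial_t\alpha+p'\cdot\Phi+\tfrac12|U-U_S|^2-\tfrac12|U_S|^2 .
\]
By (F3), $\nabla\pi\in L^2(\cF_0)$. We multiply the equation by $\phi$ and use \eqref{skew} and (F2) to obtain
\[
(U',\phi)-b(U,U,\phi)-\int_{\cF_0}f\cdot\phi=p_\phi\cdot\Big[(ml'+mrl^\perp,\cJ r')-\int_{\partial\cS_0}\pi K\,d\sigma\Big].
\]
On $\partial\cS_0$ we have $U-U_S=(p\cdot k+\partial_\tau\alpha)\tau$. Also $\int_{\partial\cS_0}\Phi_jK_i\,d\sigma=\int_{\cF_0}\nabla\Phi_j\cdot\nabla\Phi_i$ by (F2). Hence the bracket is the left-hand side of \eqref{ODE}.
\end{proof}

Since $K$ has mean zero, \eqref{ODE} involves $\alpha$ only through its trace in the space
\[
Y=H^1(\partial\cS_0)/\R,\qquad \|\beta\|_Y=\|\partial_\tau\beta\|_{L^2(\partial\cS_0)} .
\]
The equation makes sense for any $\alpha\in C^1([0,1];Y)$. We first solve the control problem with freely chosen traces, and then approximate these by remote sources. The two steps rest on the following lemmas, which are proved in Appendix \ref{design}.

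\begin{lemma}\label{profiles}
If $\cS_0$ is not a disk, there are $\beta_1,\dots,\beta_d\in C^\infty(\partial\cS_0)$ with disjoint supports such that
\begin{equation}\label{moments}
\int_{\partial\cS_0}\beta_jK\,d\sigma=0,\qquad \int_{\partial\cS_0}\partial_\tau\beta_j\;k\otimes K\,d\sigma=0,
\end{equation}
and such that the vectors $e_j=\frac12\int_{\partial\cS_0}(\partial_\tau\beta_j)^2K\,d\sigma$ span $\R^3$ and satisfy $\sum_jc_je_j=0$ for some numbers $c_j\ge1$.
\end{lemma}

\begin{lemma}\label{runge}
For every open ball $B\subset\cF_0$, the traces of the potentials $\alpha[g]$, with $g\in C_c^\infty(B;\R^2)$, are dense in $Y$.
\end{lemma}

\subsection{Proof of Theorem \ref{euler}}

\paragraph{The reference paths.}
Pick $x_c\in\operatorname{int}(\Omega_c)\setminus(\cS_0\cup\cS(q_f))$. The map $(h,\vartheta)\mapsto(R(\vartheta)^T(x_c-h),\vartheta)$ is a diffeomorphism from the open set $\{q:x_c\notin\cS(q)\}$ onto $\cF_0\times\R$, which is connected. So this set contains a smooth path $\bar q=(\bar h,\bar\vartheta)$, defined on $[0,1]$, with $\bar q=0$ on $[0,\frac12]$ and $\bar q=q_f$ near $t=1$. Along this path the body sees the point $x_c$ at
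\[
y(t)=R(\bar\vartheta(t))^T(x_c-\bar h(t))\in\cF_0 .
\]
Choose $\delta>0$ such that $B(x_c,4\delta)\subset\Omega_c$ and $B(y(t),2\delta)\subset\cF_0$ for all $t$. Then choose $\kappa>0$ so small that, for all $t$,
\begin{equation}\label{tube}
|(h,\vartheta)-\bar q(t)|\le4\kappa\quad\Longrightarrow\quad h+R(\vartheta)B(y(t),2\delta)\subset B(x_c,3\delta).
\end{equation}
Let $\gamma:\R\to[0,1]$ be smooth, with $\gamma=0$ on $(-\infty,\frac12]$ and $\gamma=1$ on $[\frac34,\infty)$. For $w=(w_1,w_2)\in B_\kappa\subset\R^3\times\R^3$ set
\[
\bar q_w(t)=\bar q(t)+\gamma(t)\big(w_1+(t-1)w_2\big).
\]
Then
\begin{equation}\label{ends}
|\bar q_w-\bar q|\le2\kappa,\qquad(\bar q_w,\bar q_w')(1)=(q_f,0)+w .
\end{equation}
Define $\bar p_w$ by $\bar q_w=q[\bar p_w]$, and let $F_w=-\cM\bar p_w'-\Gamma(\bar p_w)$. Both functions are smooth in $(w,t)$ and vanish for $t\le\frac12$.

\paragraph{Exact tracking with free traces.}
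Take $\beta_j$, $e_j$ and $c_j$ from Lemma \ref{profiles}. Choose linear forms $\ell_j$ with $\sum_j\ell_j(v)e_j=v$ for all $v\in\R^3$, and a constant $\Lambda>\max_{j,w,t}|\ell_j(F_w(t))|$. Define
\[
\lambda_{j,w}(t)=\gamma(2t)\sqrt{\Lambda c_j+\ell_j(F_w(t))},\qquad \bar\alpha_w(t)=\sum_j\lambda_{j,w}(t)\,\beta_j .
\]
The coefficients $\lambda_{j,w}(t)$ are smooth in $(w,t)$ and vanish at $t=0$. For $\alpha=\bar\alpha_w$, the first two terms of the integral in \eqref{ODE} vanish by \eqref{moments}. Since the $\beta_j$ have disjoint supports, the third term equals
\[
\sum_j\lambda_{j,w}^2e_j=\gamma(2t)^2F_w=F_w .
\]
Thus $(\bar p_w,\bar\alpha_w)$ solves \eqref{ODE}.

\paragraph{Approximation by remote sources.}
Take a finite smooth partition of unity $(\psi_i)$ on $[0,1]$, and times $t_i$, such that $|y(t)-y(t_i)|<\delta$ for $t\in\supp\psi_i$. Let $\eta\in(0,1)$. Lemma \ref{runge} gives fields $g_{ij}\in C_c^\infty(B(y(t_i),\delta);\R^2)$ with $\|\alpha[g_{ij}]-\beta_j\|_Y\le\eta$. Set
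\[
g_w(t,x)=\sum_{i,j}\psi_i(t)\,\lambda_{j,w}(t)\,g_{ij}(x).
\]
Then $g_w(0)=0$, and both $g_w(t)$ and $\partial_tg_w(t)$ are supported in $B(y(t),2\delta)$. Moreover
\[
\|\alpha[g_w]-\bar\alpha_w\|_{C^1([0,1];Y)}=\Big\|\sum_{i,j}\psi_i\lambda_{j,w}\big(\alpha[g_{ij}]-\beta_j\big)\Big\|_{C^1([0,1];Y)}\le C\eta .
\]
Here and in the next paragraph, $C$ is independent of $w$ and $\eta$.

Replacing $\bar\alpha_w$ by $\alpha[g_w]$ therefore changes the left-hand side of \eqref{ODE} by at most $C\eta(1+|p|)$. Let $p_w$ be the solution of \eqref{ODE} with $\alpha=\alpha[g_w]$ and $p_w(0)=0$. As long as $|p_w-\bar p_w|\le1$, Gronwall's lemma gives $|p_w-\bar p_w|\le C\eta$. So we can fix $\eta$ small enough that, for every $w\in B_\kappa$, the solution $p_w$ exists on $[0,1]$ and
\begin{equation}\label{track}
\|q[p_w]-\bar q_w\|_{C^1}\le\kappa/2 .
\end{equation}
The coefficients of the ODE are smooth in $(w,t)$, hence so is $p_w(t)$.

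Define $U_w$ and $f_w$ from $(g_w,p_w)$ by \eqref{ansatz}. Let $X_0$ be spanned by the fields $\nabla(p\cdot\Phi)$ with rigid part $p\in\R^3$, and by the finitely many fields $g_{ij}+\nabla\alpha[g_{ij}]$ with rigid part $0$. Then $U_w(t)\in X_0$, and the regularity and continuity asserted in the theorem follow from \eqref{ansatz}. Lemma \ref{reform} gives (i), and \eqref{ends} and \eqref{track} give (ii). Finally, $|(h,\vartheta)-q_w(t)|\le\kappa$ implies $|(h,\vartheta)-\bar q(t)|\le4\kappa$. Since $\supp f_w(t,\cdot)\subset B(y(t),2\delta)$, property (iii) follows from \eqref{tube}. \qed

\section{Estimating the remainder and passing to the limit}\label{remain}

\subsection{The energy estimate: proof of Proposition \ref{energy}}

Write $u=u_{N,w}$, $U=U_w$ and $z=u-U$. Since $X_0\subset X_N$, the remainder $z(t)$ belongs to $X_N$. We may thus use it as a test function in the equations of both $u$ and $U$, and we get
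\[
\frac12\frac d{dt}\|z\|^2+\eps\,a(u,z)=b(u,u,z)-b(U,U,z)-(1-\zeta_\eps)\int_{\cF_0}f_w\cdot z .
\]
By \eqref{skew} we have $b(u,z,z)=0$, and so
\[
b(u,u,z)-b(U,U,z)=b(z,U,z)=-b(z,z,U).
\]
By \eqref{b2} this is at most $C\|z\|^2$, because $U_w(t)$ stays in a compact subset of $X_0$. Since $a$ is symmetric and non-negative,
\[
2a(u,z)\ge a(u,u)-a(U,U)\ge a(u,u)-C .
\]
Finally, $f_w(t)$ is bounded in $L^2(\cF_0)$. Altogether,
\[
\frac d{dt}\|z\|^2+\eps\,a(u,u)\le C\|z\|^2+C\eps+C(1-\zeta_\eps),\qquad\|z(0)\|\le\eps\|u_0\| .
\]
Gronwall's lemma and Korn's inequality give the stated bound on the interval of existence of $u$. This interval is therefore all of $[0,1]$. Continuity in $w$ is the continuous dependence of the solution of an ODE on its source term. \qed

\subsection{The limit of the Galerkin approximations: proof of Proposition \ref{limit}}

\paragraph{Compactness.}
Fix $\phi\in\bigcup_jX_j$. By \eqref{b1}, the functions $(u_N,\phi)$ are bounded in $H^1(0,1)$ for large $N$. Such $\phi$ are dense in $\cH$. The Arzel\`a-Ascoli theorem and a diagonal argument thus give a subsequence, and a weakly continuous $u:[0,1]\to\cH$, such that
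\[
(u_N(t),\phi)\to(u(t),\phi)\quad\text{uniformly in }t,\text{ for every }\phi\in\cH .
\]
In particular $p_{u_N}\to p_u$ uniformly. Also $u_N\rightharpoonup u$ in $L^2(0,1;\cV)$.

By Rellich's theorem, for any $M$ and any $\nu>0$ there are finitely many $\phi_i\in\cH$ such that
\[
\|v\|^2_{L^2(\cF_0\cap B(0,M))}\le\nu\|v\|_\cV^2+\sum_i(v,\phi_i)^2\qquad\text{for all }v\in\cV .
\]
Taking $v=u_N-u$, we see that $u_N\to u$ in $L^2$ on bounded subsets of $(0,1)\times\cF_0$. By (F4) the products $u_N\otimes u_N$ are bounded in $L^2((0,1)\times\cF_0)$, so they converge weakly to $u\otimes u$ in that space. This handles the term $\int(u_N\cdot\nabla\phi)\cdot u_N$. Every other term of $b(u_N,u_N,\phi)$ is a component of $p_{u_N}$ times a bounded linear functional of $u_N\in\cH$. Hence $u$ satisfies \eqref{NS} for $\phi\in\bigcup_jX_j$. By \eqref{b1} and density it does so for all $\phi\in\cW$, and $u'\in L^2(0,1;\cW')$.

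\paragraph{Continuity in time.}
Since $u$ is weakly continuous, it remains to prove that $\|u(t)\|$ is continuous. We do not know that $u(t)\in\cW$, so we localize the usual Lions-Magenes argument (see \cite[Chapter III]{Temam}).

Let $P_Mv=\mathbb P(\chi_M^2v)$. By \eqref{proj}, $\|P_Mv\|_\cV\le C\|v\|_\cV$ uniformly in $M$. For each $M$ the operator $P_M$ maps $\cV$ into $\cW$, and it does so boundedly by the closed graph theorem. If $v\in C^1([0,1];\cV)$, then
\begin{equation}\label{LM}
\|\chi_Mv(t)\|^2-\|\chi_Mv(s)\|^2=2\int_s^t\langle v',P_Mv\rangle_{\cW',\cW}\qquad\text{for all }s,t\in[0,1].
\end{equation}
Reflection and mollification in time give such functions $v_j$ with $v_j\to u$ in $L^2(0,1;\cV)$ and $v_j'\to u'$ in $L^2(0,1;\cW')$. Applying \eqref{LM} to $v_i-v_j$ and averaging over $s$ shows that $(\chi_Mv_j)$ is a Cauchy sequence in $C([0,1];\cL)$. Its limit equals $\chi_Mu$ for almost every $t$, hence for every $t$ by weak continuity. So \eqref{LM} holds for $v=u$.

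We claim that, for almost every $t$ and with $C$ independent of $M$,
\begin{equation}\label{unif}
|\langle u',P_Mu\rangle_{\cW',\cW}|\le C(1+\|u\|_\cV^2).
\end{equation}
Recall that $\|u(t)\|$ is bounded. By \eqref{NS} and the first inequality in \eqref{b1}, we only have to bound $\int_{\cF_0}(x^\perp\cdot\nabla P_Mu)\cdot u$. By \eqref{proj}, $P_Mu=\chi_M^2u+\nabla\pi$ in $\cF_0$, with $\|\nabla\pi\|_{H^1}\le C\|u\|_\cV$. As $\chi_M$ is radial, we have
\[
\big(x^\perp\cdot\nabla(\chi_M^2u)\big)\cdot u=\div\big(\tfrac12\chi_M^2|u|^2x^\perp\big),\qquad
(x^\perp\cdot\nabla)\nabla\pi=\nabla(x^\perp\cdot\nabla\pi)+(\nabla\pi)^\perp .
\]
By (F3), $\nabla(x^\perp\cdot\nabla\pi)\in L^2(\cF_0)$. The divergence theorem and (F2) then give
\[
\int_{\cF_0}(x^\perp\cdot\nabla P_Mu)\cdot u
=\frac12\int_{\partial\cS_0}|u|^2\,x^\perp\cdot n\,d\sigma+p_u\cdot\int_{\partial\cS_0}(x^\perp\cdot\nabla\pi)K\,d\sigma+\int_{\cF_0}(\nabla\pi)^\perp\cdot u .
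\]
By the trace inequality each term is bounded by $C\|u\|_\cV^2$, which proves \eqref{unif}.

Letting $M\to\infty$ in \eqref{LM}, we obtain
\[
\big|\,\|u(t)\|^2-\|u(s)\|^2\big|\le C\int_s^t(1+\|u\|_\cV^2)\qquad\text{for }0\le s\le t\le1 .
\]
Thus $\|u(t)\|$ is continuous, and $u\in C([0,1];\cH)$. \qed

\section{Conclusion}\label{concl}

Together with Appendix \ref{design}, this proves Theorem \ref{main}. Up to the change of variables, the control is $\zeta_\eps f_w$, a force designed for a perfect fluid which starts from rest. The viscosity, the friction, the initial velocity and the final velocity are all accounted for by the choice of the six numbers $w$.

\medskip\noindent
{\bf Passing to arbitrary time.}
It is proposed in \cite[Section 7]{K} to let the system evolve freely and to act only near the final time. There this depends on an open problem about the $H^4$ regularization of weak solutions. With Theorem \ref{main}, no regularization is needed. Note that uncontrolled weak solutions exist on any interval $[0,T]$: apply Proposition \ref{limit} with $\eps=T$ and $f_N=0$, the required bounds following from the choice $\phi=u_N$.

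\begin{corollary}\label{long}
Suppose that $\cS_0$ is not a disk. Let $T>0$, $u_0\in\cH(0)$ and $q_f,q_f'\in\R^3$. Let $u_*$ be a weak solution on $[0,T]$ with $\xi=0$, and let $q_*$ be its solid trajectory. If $\operatorname{int}(\Omega_c)$ is not contained in $\cS(q_*(T))\cup\cS(q_f)$, then the conclusion of Theorem \ref{main} holds for this $T$. In particular, it holds for every $T>0$ if the area of $\operatorname{int}(\Omega_c)$ is more than twice that of $\cS_0$.
\end{corollary}

\begin{proof}
We first check that $\tilde T$ is locally uniform in the data. The fixed point argument reaches any target $(\tilde q_f,\eps q_f')$ as soon as $C_0\sqrt\eps+\eps|q_f'|+|\tilde q_f-q_f|\le\kappa/2$. The constant $C_0$ depends on $u_0$ only through a bound on $\|u_0\|$. By \eqref{tube} the control is supported in $B(x_c,3\delta)$, whereas $B(x_c,4\delta)\subset\Omega_c$. Hence a single $\tilde T$ serves for $u_0$ and $q_f'$ in bounded sets, and for all sufficiently small rigid displacements of the target position and of $\Omega_c$.

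Now follow $u_*$ up to time $T-\eps$, and take fixed coordinates in which the position of the body at that time is $0$. As $\eps\to0$, the energy of $u_*(T-\eps)$ stays bounded, and these coordinates converge to the ones attached to $q_*(T)$. In the latter the target is admissible by assumption. So for small $\eps$ we can apply Theorem \ref{main} on $[T-\eps,T]$. The two pieces agree at time $T-\eps$ and \eqref{weakf} is additive in time, so together they form a weak solution on $[0,T]$.
\end{proof}

\appendix

\section{Design of the controls}\label{design}

\subsection{Proof of Lemma \ref{profiles}}

We first show that, for every non-zero $v=(l,r)\in\R^3$, the function $v\cdot K$ is positive somewhere on $\partial\cS_0$. If not, it vanishes identically, because it has mean zero. The field $l+rx^\perp$ is then tangent to $\partial\cS_0$, so its stream function $\frac r2|x|^2-l^\perp\cdot x$ is constant there. The simple closed curve $\partial\cS_0$ is thus contained in a line or in a circle. This is impossible, since $\cS_0$ is not a disk.

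By compactness of the unit sphere, there are distinct points $x_1,\dots,x_d\in\partial\cS_0$ and $\nu>0$ such that $\max_jv\cdot K(x_j)\ge2\nu|v|$ for all $v\in\R^3$. Choose disjoint open arcs $I_j\ni x_j$ on which $|K-K(x_j)|\le\nu$. The conditions \eqref{moments} are twelve linear equations, so they have a non-zero solution $\beta_j$ in the infinite-dimensional space $C_c^\infty(I_j)$. We normalize it by $\frac12\int_{\partial\cS_0}(\partial_\tau\beta_j)^2\,d\sigma=1$.

Then $e_j$ is an average of $K$ over $I_j$, and so $\max_jv\cdot e_j\ge\nu|v|$ for all $v$. The convex cone generated by the $e_j$ is closed and lies in no half-space, hence it is $\R^3$. In particular the $e_j$ span $\R^3$, and $-\sum_je_j=\sum_js_je_j$ for some $s_j\ge0$. We take $c_j=1+s_j$. \qed

\subsection{Proof of Lemma \ref{runge}}

Let $L\in Y'$ vanish on all the traces in question. By the Hahn-Banach theorem it suffices to show that $L=0$. Choose $M$ with $\cS_0\cup B\subset B(0,M)$, and let $\mathcal O=\cF_0\cap B(0,M)$. This open set is connected.

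For $\rho\in L^2(\mathcal O)$ with mean zero, extended by zero to $\cF_0$, let $G\rho$ be the solution of
\[
\Delta G\rho=\rho\ \text{ in }\cF_0,\qquad\partial_nG\rho=0\ \text{ on }\partial\cS_0,\qquad\nabla G\rho\in L^2(\cF_0).
\]
It exists and is unique up to a constant, by the Lax-Milgram lemma and Poincar\'e's inequality in $\mathcal O$. The $H^2$ estimate near $\partial\cS_0$ and the trace theorem give $\|G\rho\|_Y\le C\|\rho\|_{L^2}$. Hence there is $H\in L^2(\mathcal O)$ such that
\[
L(G\rho)=\int_{\mathcal O}H\rho\,dx\qquad\text{for all such }\rho .
\]
We make three choices of $\rho$.

First let $\rho=\Delta\varphi$ with $\varphi\in C_c^\infty(\mathcal O)$. Then $G\rho=\varphi$ has zero trace, so $\int H\Delta\varphi=0$. Thus $H$ is harmonic in $\mathcal O$.

Next let $\rho=-\div g$ with $g\in C_c^\infty(B;\R^2)$. Then $G\rho=\alpha[g]$, so $\int\nabla H\cdot g=0$. Thus $H$ is constant in $B$, and by analyticity it is constant in $\mathcal O$. It follows that $L(G\rho)=0$ for every $\rho$.

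Finally, any $\beta\in C^\infty(\partial\cS_0)$ is the trace of some $\varphi\in C^\infty(\overline{\cF_0})$ which is supported in $B(0,M)$ and satisfies $\partial_n\varphi=0$. Then $\rho=\Delta\varphi$ has mean zero and $G\rho=\varphi$, so $L(\beta)=0$. Smooth functions are dense in $Y$, hence $L=0$. \qed

\begin{thebibliography}{99}

\bibitem{AS} A. A. Agrachev, A. V. Sarychev, Navier-Stokes equations: controllability by means of low modes forcing, J. Math. Fluid Mech. 7 (2005), 108--152.

\bibitem{Bravin} M. Bravin, On the 2D ``viscous incompressible fluid + rigid body'' system with Navier conditions and unbounded energy, arXiv:1810.01168.

\bibitem{Coron} J.-M. Coron, On the controllability of the 2-D incompressible Navier-Stokes equations with the Navier slip boundary conditions, ESAIM Control Optim. Calc. Var. 1 (1996), 35--75.

\bibitem{CMS} J.-M. Coron, F. Marbach, F. Sueur, Small-time global exact controllability of the Navier-Stokes equation with Navier slip-with-friction boundary conditions, J. Eur. Math. Soc. 22 (2020), 1625--1673.

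\bibitem{Galdi} G. P. Galdi, An Introduction to the Mathematical Theory of the Navier-Stokes Equations: Steady-State Problems, 2nd ed., Springer, 2011.

\bibitem{GKS} O. Glass, J. J. Kolumb\'an, F. Sueur, External boundary control of the motion of a rigid body immersed in a perfect two-dimensional fluid, Anal. PDE 13 (2020), 651--684.

\bibitem{GKS2} O. Glass, J. J. Kolumb\'an, F. Sueur, Remote trajectory tracking of rigid bodies immersed in a 2D perfect incompressible fluid, arXiv:2007.05235.

\bibitem{IP} D. Iftimie, G. Planas, Inviscid limits for the Navier-Stokes equations with Navier friction boundary conditions, Nonlinearity 19 (2006), 899--918.

\bibitem{K} J. J. Kolumb\'an, Control at a distance of the motion of a rigid body immersed in a two-dimensional viscous incompressible fluid, J. Differential Equations 269 (2020); arXiv:1807.06885.

\bibitem{K2} J. J. Kolumb\'an, Remote trajectory tracking of a rigid body in an incompressible fluid at low Reynolds number, C. R. Math. 360 (2022), 1135--1144.

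\bibitem{Lax} P. D. Lax, A stability theorem for solutions of abstract differential equations, and its application to the study of the local behavior of solutions of elliptic equations, Comm. Pure Appl. Math. 9 (1956), 747--766.

\bibitem{PS} G. Planas, F. Sueur, On the ``viscous incompressible fluid + rigid body'' system with Navier conditions, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 31 (2014), 55--80.

\bibitem{Shi} A. Shirikyan, Exact controllability in projections for three-dimensional Navier-Stokes equations, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 24 (2007), 521--537.

\bibitem{Temam} R. Temam, Navier-Stokes Equations: Theory and Numerical Analysis, North-Holland, 1977.

\end{thebibliography}

\end{document}
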